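\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,total={5.5in,8in}]{geometry}
\usepackage[small]{titlesec}
\titlelabel{\thetitle.\enspace}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\normg}[1]{\lVert#1\rVert_{\gamma_2}}
\newcommand{\normm}[1]{\lVert#1\rVert_{\mathrm m}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\RR}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\ZZ}{\mathbf Z}
\DeclareMathOperator{\ex}{\mathbf E}
\DeclareMathOperator{\block}{block}

\title{\large\bf Block complexity without leaving the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A boolean matrix is blocky if its ones form rectangles of which no two share a row or a column. Goh and Hatami proved that an $n\times n$ integer matrix of Schur multiplier norm at most $\gamma$ is a signed sum of $2^{O(\gamma^7)}(\log n)^2$ blocky matrices, and Beke, Goh, Hatami, Jaffe, and Naylor later removed the dependence on $n$. Both proofs go through a stronger statement about almost integer-valued matrices. We give a short proof, with the bound $2^{O(\gamma^6)}$, whose only induction is on the theorem itself. It rests on one decomposition: every nonzero integer matrix is the sum of two \emph{integer} matrices of smaller norm and a matrix that is sparse up to repeated columns.
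\end{abstract}

\section{Introduction}

By the idempotent theorem of P.~J.~Cohen~\cite{Coh60}, an integer-valued Fourier--Stieltjes transform on a locally compact abelian group is a finite signed sum of indicators of cosets. B.~Green and T.~Sanders~\cite{GS08} bounded the number of cosets in terms of the norm alone. Their proof splits a function into an average and a remainder, and proceeds by induction on the norm. Averages of integers need not be integers, so the induction is carried out over the larger class of almost integer-valued functions. The proofs of the matrix analogue of Cohen's theorem have inherited this device. We show that they can do without it.

\paragraph{Blocky matrices and Schur multipliers.}
Let $X$ and $Y$ be finite sets, and write $\circ$ for the entrywise product. The \emph{Schur multiplier norm} of $A\in\CC^{X\times Y}$ is
\[
\normm A=\max_{T\ne0}\frac{\norm{A\circ T}_{\mathrm{op}}}{\norm T_{\mathrm{op}}}.
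\]
A boolean matrix is \emph{blocky} if its support is a union of rectangles $X_i\times Y_i$, where the $X_i$ are pairwise disjoint and so are the $Y_i$. L.~Livshits~\cite{Liv95} showed that these are exactly the boolean matrices of norm at most $1$. The \emph{block complexity} $\block(A)$ of an integer matrix is the least number of terms in a representation $A=\sum_i\pm B_i$ with every $B_i$ blocky.

A.~Katavolos and V.~Paulsen~\cite{KP05} asked whether every idempotent Schur multiplier is a finite signed sum of contractive ones. By~\cite[Theorem~3.10]{HHH23}, this amounts to bounding the block complexity of a finite boolean matrix in terms of its norm. M.~K.~Goh and H.~Hatami came within a polylogarithmic factor of such a bound.

\begin{theorem}[{\cite[Theorem~1.3]{GH25a}}]\label{thm:gh}
If $A$ is an $m\times n$ integer matrix with $\normm A\le\gamma$ and $k=\min\{m,n\}\ge2$, then $\block(A)\le2^{O(\gamma^7)}(\log k)^2$.
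\end{theorem}

The question was then settled by C.~Beke, Goh, Hatami, S.~Jaffe, and D.~Naylor~\cite{BGHJN26}, who proved $\block(A)\le2^{O(\gamma^6)}$. G.~Carenini~\cite{Car26} lowered the exponent to $O(\gamma^4)$, a bound that also appears in the revised version of~\cite{BGHJN26}. Our contribution is a simpler proof of the following statement.

\begin{theorem}[Main theorem]\label{thm:main}
Every finite integer matrix $A$ with $\normm A\le\gamma$ satisfies
\[
\block(A)\le2^{O(\gamma^6)}.
\]
\end{theorem}

This implies Theorem~\ref{thm:gh}, because $\gamma\ge1$ unless $A=0$, and $(\log k)^2\ge1/4$.

\paragraph{Comparison with earlier proofs.}
The simplest proof we know of is the one in~\cite{BGHJN26}, and we keep its outline. If a row has many nonzero entries, then an average of the corresponding columns splits one of them into two shorter pieces. The columns that cannot be split form a sparse matrix, and one recurses on the two kinds of pieces.

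Most of the work in~\cite{BGHJN26} goes into making this outline survive the loss of integrality. The theorem is strengthened to matrices that are entrywise within $\epsilon$ of an integer matrix. The error triples at each level of the recursion, so $\epsilon$ must start exponentially small in $\gamma^2$. To achieve this precision, a second induction finds a set of columns on which every row is nearly constant. In~\cite{GH25a} the same task is performed by a weighted Littlestone dimension.

Here the strengthened theorem, the accumulating error, and the second induction all disappear. We obtain the average in one step, as the point where a sum of Gaussians is largest (Lemma~\ref{lem:peak}). We then observe that a matrix of such averages is close to an integer matrix \emph{in the multiplier norm}, and not merely entrywise (Lemma~\ref{lem:round}). It can therefore be rounded at once, and no error is passed to the next level.

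\paragraph{The factorization norm.}
The only external result that we use is a theorem of A.~Grothendieck~\cite{Gro53}; see~\cite[Theorem~5.1]{Pis01}. It states that $\normm A\le\gamma$ if and only if there are vectors $u_x$ and $v_y$ in a complex Hilbert space with
\begin{equation}\label{eq:factor}
A(x,y)=\ip{u_x}{v_y},\qquad\norm{u_x}\le1,\qquad\norm{v_y}\le\gamma
\end{equation}
for all $x\in X$ and $y\in Y$. The least such $\gamma$ is called the \emph{factorization norm} $\normg A$. Thus $\normg A=\normm A$, and we use the former notation from now on. The definition of $\normm{\cdot}$ gives
\begin{equation}\label{eq:algebra}
\normg{A\circ B}\le\normg A\normg B\qquad\text{and}\qquad|A(x,y)|\le\normg A.
\end{equation}
When $A$ is real, we may take the vectors in~\eqref{eq:factor} to lie in some $\RR^d$, by passing to their span and using the real part of the inner product.

\paragraph{Definitions and notation.}
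Inner products are conjugate-linear in the second argument, and implied constants are absolute. All random vectors take finitely many values. As usual, a random vector $v\in\RR^d$ with mean $z$ is called \emph{$\sigma$-subgaussian} if
\begin{equation}\label{eq:subg}
\ex e^{\ip h{v-z}}\le e^{\sigma^2\norm h^2/2}\qquad\text{for all }h\in\RR^d.
\end{equation}

\section{Three lemmas}

The first lemma deals with sparse matrices. It is~\cite[Lemma~4.1]{GH25a}, and we repeat the proof.

\begin{lemma}\label{lem:sparse}
If $R\in\ZZ^{X\times Y}$ satisfies $\sum_y|R(x,y)|\le D$ for every $x$, then $\block(R)\le2D$.
\end{lemma}

\begin{proof}
The positive and negative parts of $R$ are each a sum of at most $D$ boolean matrices having at most one $1$ in each row. Such a matrix is blocky, with one rectangle for each nonzero column.
\end{proof}

The second lemma says that a large bounded set carries a subgaussian distribution with no heavy point. Its proof uses the calculation by which W.~Banaszczyk~\cite{Ban93} bounded the tails of Gaussian measures on lattices, together with the mean-shift identity of density estimation~\cite{FH75}.

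\begin{lemma}\label{lem:peak}
Let $\sigma>0$, and let $S\subseteq\RR^d$ be a finite nonempty set of vectors of length at most $\gamma$. There is a $\sigma$-subgaussian random vector $v\in S$ that takes no value with probability greater than $e^{\gamma^2/(2\sigma^2)}/|S|$.
\end{lemma}

\begin{proof}
The positive continuous function
\[
F(z)=\sum_{s\in S}e^{-\norm{s-z}^2/(2\sigma^2)}
\]
vanishes at infinity, so it attains its maximum at some point $z$. Let $v$ take the value $s$ with probability $e^{-\norm{s-z}^2/(2\sigma^2)}/F(z)$. This probability is at most $1/F(0)\le e^{\gamma^2/(2\sigma^2)}/|S|$. The equation $\nabla F(z)=0$ says that $\ex v=z$. Finally, expanding the square gives
\[
1\ge\frac{F(z+\sigma^2h)}{F(z)}=e^{-\sigma^2\norm h^2/2}\,\ex e^{\ip h{v-z}},
\]
which is~\eqref{eq:subg}.
\end{proof}

The third lemma returns us to the integers. We show that the entrywise exponential $e^{2\pi iZ}$ is close to the all-ones matrix, and then take a logarithm, as one may near the identity of any Banach algebra. The exponential is linearized by tensor powers, a device familiar from J.-L.~Krivine's proof of Grothendieck's inequality~\cite{Kri79}.

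\begin{lemma}\label{lem:round}
Let $\sigma,\gamma>0$ with $\sigma\gamma\le1/240$. Let $u_x\in\RR^d$, for $x\in X$, have length at most $1$, and put
\[
\Lambda=\bigl\{v\in\RR^d:\norm v\le\gamma\text{ and }\ip{u_x}v\in\ZZ\text{ for all }x\in X\bigr\}.
\]
For each $y\in Y$, let $z_y$ be the mean of a $\sigma$-subgaussian random vector in $\Lambda$, and set $Z(x,y)=\ip{u_x}{z_y}$. Then there is an integer matrix $B$ with $\normg{Z-B}\le40\sigma\gamma$.
\end{lemma}

\begin{proof}
Let $W(x,y)=e^{2\pi iZ(x,y)}-1$. For $p\in\CC^d$, put $\Phi(p)=\bigoplus_{k\ge1}p^{\otimes k}/\sqrt{k!}$, so that
\[
\ip{\Phi(p)}{\Phi(q)}=e^{\ip pq}-1.
\]
Fix $y$, and let $v$ and $v'$ be independent copies of the random vector whose mean is $z_y$. Since $\ip{u_x}v$ is an integer, \emph{every} value of $v$ satisfies
\begin{equation}\label{eq:period}
W(x,y)=\bigl\langle\Phi(u_x),\,\Phi\bigl(2\pi i(v-z_y)\bigr)\bigr\rangle.
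\end{equation}
Hence $W(x,y)=\ip{\Phi(u_x)}{\psi_y}$, where $\psi_y=\ex\Phi\bigl(2\pi i(v-z_y)\bigr)$. Conditioning on $v'$ and applying~\eqref{eq:subg} with $h=4\pi^2(v'-z_y)$, which has length at most $8\pi^2\gamma$, we obtain
\[
\norm{\psi_y}^2=\ex e^{4\pi^2\ip{v-z_y}{v'-z_y}}-1\le e^{32\pi^4\sigma^2\gamma^2}-1\le(80\sigma\gamma)^2.
\]
The last step uses $e^t-1\le2t$ for $0\le t\le1$. As $\norm{\Phi(u_x)}\le\sqrt{e-1}\le3/2$, it follows that $\normg W\le120\sigma\gamma\le1/2$.

By~\eqref{eq:algebra}, the series of entrywise powers $L=\sum_{k\ge1}(-1)^{k-1}W^{\circ k}/k$ converges, and $\normg L\le2\normg W\le240\sigma\gamma$. Its entries satisfy $e^{L(x,y)}=1+W(x,y)=e^{2\pi iZ(x,y)}$. So $B=Z-L/(2\pi i)$ is an integer matrix, and $\normg{Z-B}\le40\sigma\gamma$.
\end{proof}

\section{The main argument}

We now combine the three lemmas. The claim in the middle of the next proof is the splitting argument of~\cite[Section~5]{BGHJN26}, applied to the distribution given by Lemma~\ref{lem:peak}.

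\begin{lemma}[Key lemma]\label{lem:key}
Let $\gamma\ge1$, and let $A\in\ZZ^{X\times Y}$ satisfy $\normg A\le\gamma$. Then $A=B+C+R$ for integer matrices $B$, $C$, and $R$ with
\[
\normg B,\ \normg C\le\gamma-\frac1{16\gamma}\qquad\text{and}\qquad\block(R)\le2^{O(\gamma^6)}.
\]
\end{lemma}

\begin{proof}
Repeating a column changes neither the norm nor the block complexity of a matrix, so we may assume that the columns of $A$ are distinct. Fix a factorization~\eqref{eq:factor} in $\RR^d$, and define $\Lambda$ as in Lemma~\ref{lem:round}. The vectors $v_y$ belong to $\Lambda$. Any two of them are at distance at least $1$, because the corresponding columns differ by at least $1$ in some row. Set
\[
\sigma=\frac1{640\gamma^2}\qquad\text{and}\qquad N=2e^{\gamma^2/(2\sigma^2)}=2^{O(\gamma^6)}.
\]
Say that a column $y$ \emph{splits} if some $\sigma$-subgaussian random vector in $\Lambda$ has a mean $z_y$ satisfying
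\begin{equation}\label{eq:split}
\norm{z_y}^2\le\gamma^2-\tfrac14\qquad\text{and}\qquad\norm{v_y-z_y}^2\le\gamma^2-\tfrac14.
\end{equation}

We claim that if a row $x$ is positive throughout a set $S$ of at least $N$ columns, or negative throughout it, then some column of $S$ splits. Apply Lemma~\ref{lem:peak} to $\{v_y:y\in S\}$ to obtain a random vector $v$, and let $z$ be its mean. Then
\[
\norm z^2+\ex\norm{v-z}^2=\ex\norm v^2\le\gamma^2.
\]
The first term on the left is at least $1$, since $|\ip{u_x}z|\ge1$. The second is at least $1/4$: no value of $v$ has probability above $1/2$, so an independent copy $v'$ differs from $v$ with probability at least $1/2$, and $\ex\norm{v-z}^2=\frac12\ex\norm{v-v'}^2\ge1/4$. Therefore $\norm z^2\le\gamma^2-1/4$, and some $y\in S$ has $\norm{v_y-z}^2\le\gamma^2-1$. This proves the claim.

Let $R$ be the matrix $A$ with every column that splits replaced by zero. By the claim, each row of $R$ has fewer than $N$ positive and fewer than $N$ negative entries, all of absolute value at most $\gamma$. Lemma~\ref{lem:sparse} gives $\block(R)\le4\gamma N=2^{O(\gamma^6)}$.

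If $y$ splits, choose $z_y$ as in~\eqref{eq:split}. Otherwise put $z_y=0$, the mean of the constant random vector $0\in\Lambda$. Let $Z(x,y)=\ip{u_x}{z_y}$. By~\eqref{eq:split}, both $Z$ and $A-R-Z$ have norm at most $\sqrt{\gamma^2-1/4}\le\gamma-1/(8\gamma)$. Lemma~\ref{lem:round} provides an integer matrix $B$ with $\normg{Z-B}\le40\sigma\gamma=1/(16\gamma)$. By the triangle inequality, $B$ and $C=A-R-B$ both have norm at most $\gamma-1/(16\gamma)$.
\end{proof}

The main theorem follows by repetition.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A nonzero integer matrix has norm at least $1$, so Lemma~\ref{lem:key} applies to it with its own norm as the parameter. Apply the lemma to $A$, then to $B$ and $C$, and so on, stopping whenever we reach a zero matrix. Each step lowers the norm by at least $1/(16\gamma)$, so no branch of this binary recursion has more than $16\gamma^2$ steps. Thus $A$ is a sum of fewer than $2^{16\gamma^2}$ remainders $R$, each of block complexity at most $2^{O(\gamma^6)}$.
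\end{proof}

\paragraph{Concluding remarks.}
The exponent $6$ arises because the rounding error $O(\sigma\gamma)$ must be smaller than the gain in norm, which is of order $1/\gamma$. This leads us to take $\sigma$ of order $\gamma^{-2}$, and Lemma~\ref{lem:peak} then costs $e^{\gamma^2/(2\sigma^2)}$. Our bound is stronger than Theorem~\ref{thm:gh}, but weaker than the bound $2^{O(\gamma^4)}$ of~\cite{Car26,BGHJN26}. Because~\eqref{eq:period} uses exact integrality, we also do not recover the extensions to almost integer-valued matrices that the earlier proofs establish along the way.

\paragraph{Related work.}
Entrywise closeness to an integer matrix would not be enough in Lemma~\ref{lem:round}. For every fixed $\epsilon>0$, M.~G\"o\"os, N.~Harms, and A.~Riazanov~\cite{GHR25} give boolean matrices of unbounded $\gamma_2$ norm that lie entrywise within $\epsilon$ of matrices of bounded norm. In another direction, Carenini~\cite{Car26} proves an equivariant form of the decomposition of~\cite{BGHJN26}, which yields quantitative idempotent theorems for groups.

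\begin{thebibliography}{BGHJN26}
\small

\bibitem[Ban93]{Ban93}
W.~Banaszczyk, New bounds in some transference theorems in the geometry of numbers, \emph{Math. Ann.} \textbf{296} (1993), 625--635.

\bibitem[BGHJN26]{BGHJN26}
C.~Beke, M.~K.~Goh, H.~Hatami, S.~Jaffe, and D.~Naylor, A characterization of idempotent Schur multipliers, arXiv:2607.14316 (2026), revised version.

\bibitem[Car26]{Car26}
G.~Carenini, Blocky matrices and group idempotents, \emph{Electronic Colloquium on Computational Complexity}, Report 153 (2026).

\bibitem[Coh60]{Coh60}
P.~J.~Cohen, On a conjecture of Littlewood and idempotent measures, \emph{Amer. J. Math.} \textbf{82} (1960), 191--212.

\bibitem[FH75]{FH75}
K.~Fukunaga and L.~Hostetler, The estimation of the gradient of a density function, with applications in pattern recognition, \emph{IEEE Trans. Inform. Theory} \textbf{21} (1975), 32--40.

\bibitem[GH25]{GH25a}
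M.~K.~Goh and H.~Hatami, Block complexity and idempotent Schur multipliers, arXiv:2506.21752 (2025).

\bibitem[GHR25]{GHR25}
M.~G\"o\"os, N.~Harms, and A.~Riazanov, Equality is far weaker than constant-cost communication, arXiv:2507.11162 (2025).

\bibitem[Gro53]{Gro53}
A.~Grothendieck, R\'esum\'e de la th\'eorie m\'etrique des produits tensoriels topologiques, \emph{Bol. Soc. Mat. S\~ao Paulo} \textbf{8} (1953), 1--79.

\bibitem[GS08]{GS08}
B.~Green and T.~Sanders, A quantitative version of the idempotent theorem in harmonic analysis, \emph{Ann. of Math.} \textbf{168} (2008), 1025--1054.

\bibitem[HHH23]{HHH23}
L.~Hambardzumyan, H.~Hatami, and P.~Hatami, Dimension-free bounds and structural results in communication complexity, \emph{Israel J. Math.} \textbf{253} (2023), 555--616.

\bibitem[KP05]{KP05}
A.~Katavolos and V.~I.~Paulsen, On the ranges of bimodule projections, \emph{Canad. Math. Bull.} \textbf{48} (2005), 97--111.

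\bibitem[Kri79]{Kri79}
J.-L.~Krivine, Constantes de Grothendieck et fonctions de type positif sur les sph\`eres, \emph{Adv. Math.} \textbf{31} (1979), 16--30.

\bibitem[Liv95]{Liv95}
L.~Livshits, A note on $0$--$1$ Schur multipliers, \emph{Linear Algebra Appl.} \textbf{222} (1995), 15--22.

\bibitem[Pis01]{Pis01}
G.~Pisier, \emph{Similarity Problems and Completely Bounded Maps}, 2nd ed., Lecture Notes in Math. 1618, Springer, 2001.

\end{thebibliography}

\end{document}
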